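\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theoremIntro}{Theorem}
\newtheorem{corollaryIntro}[theoremIntro]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{NB*}{Nota Bene}

\newenvironment{sproof}[1]{\begin{proof}[#1]}{\end{proof}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{{\mathbb F}_2}
\newcommand{\G}{{\mathcal G}_2}
\newcommand{\bBS}[2]{\overline{BS}(#1,#2)}
\newcommand{\BS}{\overline{BS}(m,\xi)}
\newcommand{\Pres}[2]{\left\langle{#1}\ \big\vert\ {#2}\right\rangle}
\newcommand{\dist}{\operatorname{dist}}

\title{Commensurability, quasi-isometry and measure equivalence of limits of Baumslag-Solitar groups}
\author{Claude}
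\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We classify the limits $\BS$ of canonically marked Baumslag-Solitar groups up to commensurability, quasi-isometry and measure equivalence. Unless $m$ divides the $m$-adic integer $\xi$, the commensurability class of a limit contains finitely many limits, and generically just two. By contrast, all the $\BS$ with $|m|\ge2$ are bi-Lipschitz equivalent and uniformly measure equivalent. None of them is measure equivalent to a Baumslag-Solitar group.
\end{abstract}

\section*{Introduction}

In Grigorchuk's compact space $\G$ of marked groups on two generators \cite{Gri84}, two groups are close when they have the same short relations. A familiar family of groups may have unfamiliar accumulation points in $\G$, and one would like to know which features of the family pass to them. We consider this question for the Baumslag-Solitar groups
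\[
BS(k,l)=\Pres{a,b}{ab^ka^{-1}=b^l},\qquad k,l\in\Z\setminus\{0\},
\]
always marked by $(a,b)$. These groups are now classified up to:
\begin{itemize}
\item isomorphism, by Moldavanski\u\i\ \cite{Mol91};
\item commensurability, by Casals-Ruiz, Kazachkov and Zakharov \cite{CKZ21};
\item quasi-isometry, by Farb and Mosher \cite{FM98} and Whyte \cite{Why01};
\item measure equivalence, by Gaboriau, Poulin, Tserunyan, Tucker-Drob and Wr\'obel \cite{GPTTW26}, after work of Kida \cite{Kid14}.
\end{itemize}

Let $m$ be a non-zero integer and let $\xi$ be an $m$-adic integer. Stalder \cite{Sta06} proved that $BS(m,\xi_i)$ converges in $\G$ whenever $|\xi_i|\to\infty$ and $\xi_i\to\xi$ in $\Z_m$. The limit is denoted by $\BS$. It is $\Z\wr\Z$ if $|m|=1$, and it contains a non-abelian free group otherwise. We set
\[
d=\gcd(m,\xi),\qquad n=|m|/d,\qquad \alpha=\text{the image of }\xi/m\text{ in }\Q_n=\prod_{p\mid n}\Q_p,
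\]
and we call $(d,n,\alpha)$ the \emph{type} of $(m,\xi)$. For fixed $m$, Guyot and Stalder showed that two limits are equal as marked groups exactly when their types agree \cite[Theorem 2.1]{GS08}. They later proved that the type is a complete invariant of abstract isomorphism \cite[Theorem C]{GS12}. As far as we know, the other three classification problems have remained open for the limits. We solve them here.

Two groups are \emph{commensurable} if they have isomorphic subgroups of finite index. Section \ref{SecComm} determines how much of the type survives in such subgroups.

\begin{theoremIntro}[Theorem \ref{ThmComm}]\label{IntroComm}
Let $|m|,|m'|\ge2$, and let $(d,n,\alpha)$ and $(d',n',\alpha')$ be the types of $(m,\xi)$ and $(m',\xi')$. The groups $\BS$ and $\bBS{m'}{\xi'}$ are commensurable if and only if either $n=n'=1$, or $n=n'\ge2$, $d=d'$ and the following hold:
\begin{itemize}
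\item[$(i)$] $\alpha^N=\alpha'^N$ for some $N\ge1$;
\item[$(ii)$] $\alpha'\in\pm\alpha+\alpha^2\Z[\alpha]$ and $\alpha\in\pm\alpha'+\alpha'^2\Z[\alpha']$.
\end{itemize}
\end{theoremIntro}

\begin{corollaryIntro}[Corollary \ref{CorComm}]
Let $|m|\ge2$ and let $\xi\in\Z_m$ be invertible. Only finitely many limits are commensurable with $\BS$. If $\xi$ is transcendental, or if $\xi\in\Z$, or if $|m|$ is a power of $2$ or of $3$, they are exactly $\BS$ and $\bBS{m}{-\xi}$.
\end{corollaryIntro}

The sign change has a counterpart for Baumslag-Solitar groups, and so does the case $n=n'=1$ \cite[Theorem 1.2]{CKZ21}. The limits also have commensurations of a new kind. For example, if $i\in\Z_5$ is a square root of $-1$, then $\bBS{5}{1+i}$ and $\bBS{5}{1-i}$ are commensurable, whereas $\bBS51$ and $\bBS5i$ are not.

In Section \ref{SecGeom} we show that this rigidity disappears completely on the large scale.

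\begin{theoremIntro}[Theorem \ref{ThmQI}]\label{IntroQI}
The groups $\BS$, where $|m|\ge2$ and $\xi\in\Z_m$, are all bi-Lipschitz equivalent and uniformly measure equivalent.
\end{theoremIntro}

In particular, the $\bBS2\xi$ with $\xi\in1+4\Z_2$ form a Cantor set of torsion-free groups in $\G$ which are pairwise bi-Lipschitz equivalent and pairwise non-commensurable. Uncountable quasi-isometry classes were first found by Erschler \cite{Ers04}, and torsion-free examples by Vankov \cite{Van25}.

The limits are not finitely presented \cite{GS08,GS12}, so none of them is quasi-isometric to a Baumslag-Solitar group. Measure equivalence does not preserve finite presentability and needs another argument, which is given in Section \ref{SecClosure}.

\begin{theoremIntro}[Theorem \ref{ThmME} and Corollary \ref{CorClosure}]
If $|m|\ge2$, then $\BS$ is measure equivalent neither to $\F$ nor to any Baumslag-Solitar group. The closure of the set of Baumslag-Solitar groups in $\G$ meets exactly five measure equivalence classes, those of
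\[
\Z,\qquad \F,\qquad \F\times\Z,\qquad BS(2,3),\qquad \bBS20 .
\]
\end{theoremIntro}

Together with the results quoted above, these theorems classify the whole closure for each of the three relations.

\section{Definitions and preliminaries}\label{SecPrelim}

\begin{NB*}
Since $\BS=\bBS{-m}{-\xi}$ and both pairs have the same type, we assume in all proofs that $m>0$, so that $m=dn$. The coefficient of $x^j$ in a polynomial $P$ is denoted by $P_j$. Objects attached to a second pair $(m',\xi')$ carry a prime.
\end{NB*}

\subsection{Some groups of polynomials}

Recall that $\Z_n=\prod_{p\mid n}\Z_p$ is a compact open subring of $\Q_n$; both rings are zero if $n=1$. By the definition of $d$, the element $n\alpha$ is a unit of $\Z_n$. Hence $\alpha^j\Z_n=n^{-j}\Z_n$ for all $j\in\Z$, and $\Z[\alpha]$ is dense in $\Q_n$. We call $\alpha$ \emph{algebraic} if it is a root of a non-zero element of $\Z[x]$, and \emph{transcendental} otherwise. Set
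\[
L=\{P\in\Z[x]:P(\alpha)\in\Z_n\},\qquad L^-=\{P\in\Z[x]:P(\alpha)\in n\Z_n\},
\]
and $L^+=xL^-=L\cap x\Z[x]$. Then $L=\Z\oplus L^+$, and $L/L^-$ is cyclic of order $n$, generated by the class of $1$. The group $L$ spans $\Q[x]$, and $\Z[x]/L\cong\Q_n/\Z_n$ is divisible. We also set
\[
E^-=dL^-,\qquad E^+=dL^+=xE^-,\qquad E=\Z\oplus E^+ .
\]
One has $E=\Z+dL=\Z+E^-$ and $\Z\cap E^-=m\Z$. Thus there is a homomorphism $\rho:E\to\Z/m\Z$ with kernel $E^-$ and $\rho(1)=1$.

\subsection{The HNN decomposition}

When $P\in E$ is regarded as an element of a multiplicative group, we write it $b^P$. The next statement is the decomposition of \cite[Theorem A]{GS12}, in coordinates suited to our purpose. We include its short proof.

\begin{proposition}\label{PropHNN}
The marked group $\BS$ is the HNN extension
\[
G=\Pres{E,a}{ab^Pa^{-1}=b^{xP}\text{ for }P\in E^-},
\]
marked by $a$ and $b=b^1$.
\end{proposition}

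\begin{proof}
Every element of $E$ has the form $P_0+xQ$ with $Q\in E^-$. By induction on the degree, $a$ and $b$ generate $G$.

Let $\xi_i\to\xi$ with $|\xi_i|\to\infty$, and put $\alpha_i=\xi_i/m$. For large $i$ we have $\alpha_i\in\frac1n\Z$, and $\alpha_i\to\alpha$ in $\Q_n$. Hence, for large $i$, the number $P(\alpha_i)$ lies in $m\Z$ if $P\in E^-$, and in $\xi_i\Z$ if $P\in E^+$. It follows that for a given $P\in E$ and all large $i$, this number is an integer congruent to $\rho(P)$ modulo $m$ and to $P_0$ modulo $\xi_i$. So, for large $i$, it is divisible by $m$ if and only if $P\in E^-$, it is divisible by $\xi_i$ if and only if $P\in E^+$, and it vanishes if and only if $P=0$.

Take a word in $a,b$ and bring it to a reduced form in $G$. For large $i$, substituting $\alpha_i$ for $x$ turns each step into a valid step in $BS(m,\xi_i)$, and the final form into a reduced form. By Britton's Lemma, the word is trivial in $G$ if and only if it is trivial in $BS(m,\xi_i)$ for all large $i$.
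\end{proof}

\subsection{The tree and a subgroup of index $d$}\label{SubTree}

Let $T$ be the Bass-Serre tree of $G$; we refer to \cite{Ser77} for groups acting on trees. Its vertices are the cosets $gE$. The edge $gE^+$ has \emph{bottom} $gE$ and \emph{top} $gaE$. Let $\sigma_a:G\to\Z$ be the exponent sum of $a$. The \emph{height} of a vertex is $h(gE)=\sigma_a(g)$, and we put $v_j=a^jE$. A subgroup or an element is \emph{elliptic} if it fixes a vertex.

The assignments $b^P\mapsto(P,0)$ and $a\mapsto(0,1)$ define the homomorphism $q:G\to\Z[x^{\pm1}]\rtimes\Z=\Z\wr\Z$ of \cite{GS08}. It maps the stabilizer $G_v$ of a vertex $v$ isomorphically onto $x^{h(v)}E$. There are $m$ edges with top $v$, and they have a common stabilizer, which $q$ maps onto $x^{h(v)}E^-$. The stabilizer of an edge with bottom $v$ is mapped onto $x^{h(v)}E^+$, so it has infinite index in $G_v$.

As is done for Baumslag-Solitar groups in \cite[Section 3]{CKZ21}, we pass to the kernel $\Lambda$ of the homomorphism $G\to E/dL\cong\Z/d\Z$ which kills $a$. It is transitive on vertices and has $d$ orbits of edges. Putting $t_i=b^iab^{-i}$ and identifying $dL$ with $L$, we get
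\begin{equation}\label{EqLambda}
\Lambda\cong\Pres{L,t_1,\dots,t_d}{t_iPt_i^{-1}=xP\text{ for }P\in L^-,\ 1\le i\le d}.
\end{equation}
For elliptic $g\in\Lambda$ we write $\ell(g)=q(g)/d\in\Z[x^{\pm1}]$. Then $\ell$ maps $\Lambda_v$ isomorphically onto $x^{h(v)}L$, and $\ell(\gamma g\gamma^{-1})=x^{\sigma_a(\gamma)}\ell(g)$ for $\gamma\in G$.

\subsection{Measure equivalence}

A \emph{coupling} of countable groups $\Gamma$ and $\Delta$ is a non-null standard measure space with commuting measure-preserving actions of $\Gamma$ and $\Delta$, each having a fundamental domain of finite measure. The groups are \emph{measure equivalent} if a coupling exists. They are \emph{uniformly} measure equivalent \cite{Sha04} if moreover the domains $D_\Gamma,D_\Delta$ can be chosen so that each $\Gamma$-translate of $D_\Delta$ is covered by finitely many $\Delta$-translates of $D_\Delta$, and symmetrically. Both notions are equivalence relations (see \cite[Appendix A]{BFS13}), and both are implied by commensurability.

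\section{Commensurability of limits}\label{SecComm}

We first state the classification and derive its consequences. We then study subgroups of finite index and use them to prove that our conditions are necessary. The construction of commensurations comes last.

\subsection{The classification}

\begin{definition}
For $\alpha,\alpha'\in\Q_n$, we write $\alpha\sim\alpha'$ if $\alpha^N=\alpha'^N$ for some $N\ge1$ and
\[
\alpha'\in\pm\alpha+\alpha^2\Z[\alpha],\qquad\alpha\in\pm\alpha'+\alpha'^2\Z[\alpha'].
\]
\end{definition}

\begin{theorem}\label{ThmComm}
Let $|m|,|m'|\ge2$. The groups $\BS$ and $\bBS{m'}{\xi'}$ are commensurable if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $n=n'=1$;
\item[(b)] $n=n'\ge2$, $d=d'$ and $\alpha\sim\alpha'$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{CorComm}
If $\xi\notin m\Z_m$, only finitely many limits are commensurable with $\BS$. If moreover $\alpha$ is transcendental, or $\alpha\in\Q$, or $n$ is a power of $2$ or of $3$, they are exactly $\BS$ and $\bBS m{-\xi}$.
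\end{corollary}

\begin{sproof}{Proof of Corollary \ref{CorComm}}
Here $n\ge2$. The group $\BS$ is not solvable, so it is not commensurable with $\Z\wr\Z$. If $\alpha\sim\alpha'$, then $\alpha'/\alpha$ is a root of unity lying in $\Z[\alpha]$. The ring $\Q_n$ has finitely many roots of unity, and the rings $\Z[x]$, $\Q$, $\Q_2$ and $\Q_3$ have none but $\pm1$. Finally, $\alpha\sim-\alpha$.
\end{sproof}

\begin{remark}\rm
Let $i\in\Z_5$ satisfy $i^2=-1$, and take $\alpha=(1+i)/5$ and $\alpha'=(1-i)/5$. Then $\alpha'=-i\alpha$, so that
\[
\alpha^4=\alpha'^4,\qquad\alpha'=\alpha-5\alpha^2,\qquad\alpha=\alpha'-5\alpha'^2 .
\]
Hence $\bBS5{1+i}$ and $\bBS5{1-i}$ are commensurable. On the other hand, $1/5$ and $i/5$ have the same fourth power, but $i/5\notin\Z[1/5]$.
\end{remark}

\subsection{Subgroups of finite index}

In this subsection $m\ge2$ and $H$ is a subgroup of finite index of $\Lambda$. We write $H_v=H\cap G_v$. As for generalized Baumslag-Solitar groups \cite{For02}, the first step is to recognize elliptic subgroups without reference to the tree.

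\begin{lemma}\label{LemElliptic}
The centralizer of $E^-$ in $G$ contains a non-abelian free group. A subgroup $A$ of $H$ is elliptic if and only if it is abelian and has a subgroup of finite index whose centralizer in $H$ contains a non-abelian free group.
\end{lemma}

\begin{proof}
The group $E^-=a^{-1}E^+a$ is central in $\langle E,a^{-1}Ea\rangle=E*_{E^-}a^{-1}Ea$, and the quotient is $(\Z/m\Z)*\Z$. This proves the first assertion. Since $E^-$ has finite index in $E$, the ``only if'' part follows by conjugating and intersecting with $H$.

The stabilizer in $G$ of an end of $T$ is metabelian, because its elliptic elements form an increasing union of abelian groups, with cyclic quotient. Let $A_0$ be an abelian subgroup which fixes no vertex. Either $A_0$ contains a hyperbolic element, and its centralizer preserves the axis of that element. Or all its elements are elliptic; then $A_0$ fixes a unique end, and its centralizer fixes that end too. In both cases the centralizer is virtually metabelian. Therefore a group $A$ with the stated property has an elliptic subgroup of finite index. It then has a finite orbit in $T$, so it is elliptic.
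\end{proof}

\begin{lemma}\label{LemQuotient}
\begin{enumerate}
\item[(a)] The graph $H\backslash T$ has $d$ times as many edges as vertices.
\item[(b)] If $n\ge2$, then $v\mapsto H_v$ is a bijection from the vertices of $T$ to the maximal elliptic subgroups of $H$.
\item[(c)] If $n=1$, then $H$ has no maximal elliptic subgroup.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $\Lambda_v$ acts on the $m$ edges with top $v$ through $L/L^-$, with $d$ orbits of size $n$. We claim that $H_v$ has the same orbits. To see this, we may assume that $n\ge2$, that $H$ is normal in $G$, and that $v=v_0$.

Let $J=\ell(H_{v_0})$. It has finite index in $L$, and $x(J\cap L^-)\subseteq J$ since $a$ normalizes $H$. The closure of $\{P(\alpha):P\in J\}$ is an open subgroup $s\Z_n$, where $s\ge1$ is a product of primes dividing $n$. As $n\Z_n$ is open, the corresponding closure for $J\cap L^-$ is $\operatorname{lcm}(s,n)\Z_n$. Multiplying by $\alpha$, we obtain
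\[
\frac{s}{\gcd(s,n)}\,\Z_n\subseteq s\Z_n .
\]
Hence $s=1$. This means that $J$ maps onto $L/L^-$, as claimed.

Assertion (a) follows by counting edges according to their tops. If $n\ge2$, the claim shows that $H_v$ fixes no edge with top $v$. It fixes no edge with bottom $v$ either, since the stabilizer of such an edge has infinite index in $G_v$. So $H_v$ fixes only $v$, which gives (b). If $n=1$, then $H_v$ is properly contained in $H_w$ whenever $w$ is the bottom of an edge with top $v$, which gives (c).
\end{proof}

\subsection{The conditions are necessary}

\begin{proposition}\label{PropLinear}
Assume that $n,n'\ge2$, and let $\theta:H\to H'$ be an isomorphism between subgroups of finite index of $\Lambda$ and $\Lambda'$. Then $d=d'$. Moreover, there exist $N\ge1$ and a $\Q$-linear automorphism $M$ of $\Q[x]$ such that:
\begin{itemize}
\item $M$ commutes with multiplication by $x^N$;
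\item $M(x^j\Q[x])=x^j\Q[x]$ for all $j\ge0$;
\item $M$ maps a subgroup of finite index of $L$ onto a subgroup of finite index of $L'$.
\end{itemize}
\end{proposition}

\begin{proof}
By Lemmas \ref{LemElliptic} and \ref{LemQuotient}(b), there is a $\theta$-equivariant bijection $v\mapsto v^\theta$ from the vertices of $T$ to those of $T'$ such that $\theta(H_v)=H'_{v^\theta}$. In particular, $H\backslash T$ and $H'\backslash T'$ have the same number $V$ of vertices. The quotient of $H$ by the subgroup generated by its elliptic elements is $\pi_1(H\backslash T)$, which is free of rank $(d-1)V+1$ by Lemma \ref{LemQuotient}(a). The same holds for $H'$, so $d=d'$.

After conjugating $H'$ in $\Lambda'$, we may assume that $v_0^\theta=v_0'$. For each vertex $v$, the rule $\ell(g)\mapsto\ell'(\theta(g))$, for $g\in H_v$, extends to a linear isomorphism
\[
M_v:x^{h(v)}\Q[x]\longrightarrow x^{h'(v^\theta)}\Q[x].
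\]
Consider an edge with top $v$ and bottom $w$. Since $H_v\cap H_w$ has finite index in $H_v$, the map $M_v$ is a restriction of $M_w$. Its domain has codimension one in that of $M_w$, so the same is true of the ranges. Thus $h'(v^\theta)=h'(w^\theta)+1$. As $T$ is connected, we get $h'(v^\theta)=h(v)$ for all $v$, and therefore $\sigma_a\circ\theta=\sigma_a$ on $H$.

Put $M=M_{v_0}$ and choose $N\ge1$ with $a^N\in H$. For $j\ge0$, the restriction of $M$ to $x^j\Q[x]$ is $M_{v_j}$, which gives the second property. For $g\in H_{v_0}$ we have
\[
M(x^N\ell(g))=M_{v_N}(\ell(a^Nga^{-N}))=\ell'\big(\theta(a^N)\theta(g)\theta(a^N)^{-1}\big)=x^NM(\ell(g)),
\]
which gives the first. Finally, $M(\ell(H_{v_0}))=\ell'(H'_{v_0'})$.
\end{proof}

\begin{proposition}\label{PropArith}
If $n,n'\ge2$ and a map $M$ as in Proposition \ref{PropLinear} exists, then $n=n'$ and $\alpha\sim\alpha'$.
\end{proposition}

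\begin{proof}
Put $y=x^N$. The hypotheses are symmetric, with $M^{-1}$ in the role of $M$.

\textbf{Step 1: $M(\Z[x])=\Z[x]$.} Let $\mu:\Z[x]\to\Q[x]/\Z[x]$ be the $\Z[y]$-linear map induced by $M$. Its image has finite exponent, because $\Z[x]$ is a finitely generated $\Z[y]$-module. The quotient $\mu(\Z[x])/\mu(L)$ is also divisible, since $\Z[x]/L$ is. Hence it is trivial. But $\mu(L)$ is finite, as $M$ maps a subgroup of finite index of $L$ into $\Z[x]$. So the image of $\mu$ is a finite subgroup of $(\Q/\Z)[x]$ which is stable under multiplication by $y$. Looking at degrees, we see that it is zero. Thus $M(\Z[x])\subseteq\Z[x]$, and equality holds by symmetry.

\textbf{Step 2: $n=n'$ and $\alpha^N=\alpha'^N$.} For $P\in\Z[x]$, set $\psi(P)=(MP)(\alpha')\in\Q_{n'}$. The set $\psi(L)$ is bounded, since it lies in finitely many cosets of $\Z_{n'}$. If $P(\alpha)\in n^{kN}\Z_n$ with $k\ge0$, then $y^kP\in L$, and so
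\[
\psi(P)\in\alpha'^{-kN}\psi(L).
\]
These sets shrink to $0$ as $k\to\infty$. Therefore $\psi(P)$ depends only on $P(\alpha)$, in a uniformly continuous way. As $\Z[\alpha]$ is dense, we obtain a continuous homomorphism $\Q_n\to\Q_{n'}$ which sends $P(\alpha)$ to $\psi(P)$. By symmetry, it has a continuous inverse.

A continuous homomorphism $\Q_p\to\Q_{p'}$ is zero if $p\ne p'$ and linear if $p=p'$. Hence $n$ and $n'$ have the same prime divisors, and there is a unit $u$ of $\Q_n$ such that
\begin{equation}\label{EqUnit}
(MP)(\alpha')=u\,P(\alpha)\qquad\text{for all }P\in\Z[x].
\end{equation}
Taking $P=1$ and $P=y$, we get $\alpha^N=\alpha'^N$. Then $n^{-N}\Z_n=n'^{-N}\Z_n$, so $n=n'$.

\textbf{Step 3: $\alpha\sim\alpha'$.} By Step 1 and (\ref{EqUnit}), we have $u\Z[\alpha]=\Z[\alpha']$. So $\Z[\alpha']$ is a $\Z[\alpha]$-module containing $1$, and it contains $\Z[\alpha]$. By symmetry the two rings are equal. Call this ring $R$; then $u$ is a unit of $R$.

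The map $M$ induces an automorphism of each $x^j\Z[x]/x^{j+1}\Z[x]\cong\Z$. Applying (\ref{EqUnit}) to $P=1$ and $P=x$ therefore gives
\[
u\in\pm1+\alpha'R,\qquad u\alpha\in\pm\alpha'+\alpha'^2R .
\]
It follows that $u^{-1}\in\pm1+\alpha'R$, whence $\alpha\in\pm\alpha'+\alpha'^2R$. The remaining condition holds by symmetry.
\end{proof}

\subsection{The conditions are sufficient}

We need a converse to Proposition \ref{PropArith}. Its proof is postponed to the end of this section.

\begin{proposition}\label{PropBuild}
Assume that $n=n'\ge2$ and $\alpha\sim\alpha'$. There exist $N\ge1$ and an automorphism $M$ of the additive group $\Z[x]$ which commutes with multiplication by $x^N$, maps each $x^j\Z[x]$ onto itself, and satisfies $(MP)(\alpha')=P(\alpha)$ for all $P$.
\end{proposition}

\begin{sproof}{Proof of Theorem \ref{ThmComm}}
If $G$ and $G'$ are commensurable, then $\Lambda$ and $\Lambda'$ have isomorphic subgroups of finite index. By Lemmas \ref{LemElliptic} and \ref{LemQuotient}, either $n=n'=1$ or $n,n'\ge2$. In the second case, Propositions \ref{PropLinear} and \ref{PropArith} give (b).

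Conversely, assume (b), and take $M$ and $N$ from Proposition \ref{PropBuild}. For $j\ge0$ we have
\[
x^jL=\{P\in x^j\Z[x]:P(\alpha)\in n^{-j}\Z_n\},\qquad x^jL^+=x^jL\cap x^{j+1}\Z[x].
\]
Hence $M(x^jL)=x^jL'$ and $M(x^jL^+)=x^jL'^+$. By (\ref{EqLambda}), the subgroup $\Lambda\cap\sigma_a^{-1}(N\Z)$ is the fundamental group of the following graph of groups. The vertices are $0,\dots,N-1$, and vertex $j$ carries $x^jL$. There are $d$ edges from $j$ to $j+1$ (modulo $N$), each carrying $x^jL^+$. The edge maps are the inclusions into $x^jL$ and $x^{j+1}L$, where $x^NL$ is identified with $L$ through division by $x^N$. Since $M$ commutes with $x^N$, it defines an isomorphism onto the corresponding graph of groups for $\Lambda'$. So $G$ and $G'$ are commensurable.

Finally, assume (a). Then $L=L^-=\Z[x]$, and the group (\ref{EqLambda}) depends only on $d=m\ge2$. Call it $\Lambda_d$. Setting $t=t_1$ and $s=t_1^{-1}t_2$, we find
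\[
\Lambda_2=\Pres{\Z[x],t,s}{tPt^{-1}=xP,\ sPs^{-1}=P\text{ for }P\in\Z[x]}.
\]
Map this group to $\Z/(d-1)\Z$ by sending $s$ to $1$ and the other generators to $0$. By the Reidemeister-Schreier method, the kernel is the multiple HNN extension of $\Z[x]$ with stable letters $s^its^{-i}$ ($0\le i\le d-2$), which act as multiplication by $x$, and $s^{d-1}$, which acts trivially. Replacing the last letter by $ts^{d-1}$, we recognize $\Lambda_d$. Thus every $\Lambda_d$ with $d\ge2$ has finite index in $\Lambda_2$.
\end{sproof}

\begin{sproof}{Proof of Proposition \ref{PropBuild}}
The hypothesis implies that $\Z[\alpha]$ and $\Z[\alpha']$ are the same ring $R$. It also implies that $\zeta=\alpha'/\alpha$ is a root of unity lying in $\pm1+\alpha R$. If $\alpha$ is transcendental, then $R\cong\Z[x]$ and $\zeta=\pm1$, and we take $N=2$ and $(MP)(x)=P(\zeta x)$.

Otherwise, $\alpha$ is a root of a primitive polynomial $f\in\Z[x]$, of degree $D\ge1$. Choose $N\ge2D$ with $\zeta^N=1$, and put $y=x^N$. We let $y$ act on $R$ as $\alpha^N=\alpha'^N$, so that $R$ is a finitely generated $\Z[y]$-module. We pass from evaluation at $\alpha$ to evaluation at $\alpha'$ one basis vector at a time. For $0\le k\le N$, let $\lambda_k:\Z[x]\to R$ be the $\Z[y]$-linear map given by
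\[
\lambda_k(x^j)=\alpha'^j\quad(0\le j<k),\qquad\lambda_k(x^j)=\alpha^j\quad(k\le j<N).
\]
Fix $k<N$. We claim that the elements
\[
w_i=\alpha^{-k-1}\lambda_k(x^{k+1+i}),\qquad0\le i\le N-2,
\]
generate $R$ over $\Z[y]$. Explicitly, $w_i=\alpha^i$ if $k+1+i<N$, and $w_i=\zeta^{k+1}\alpha'^i$ otherwise. In both cases $w_i\in\pm\alpha^i+\alpha^{i+1}R$.

By Nakayama's Lemma, it is enough to show that the $w_i$ span $\bar R=R/\mathfrak mR$ for each maximal ideal $\mathfrak m$ of $\Z[y]$. Such an ideal contains a prime number $p$, and $f$ is non-zero modulo $p$. So $\bar R$ is an algebra of dimension at most $D$ over $\Z/p\Z$. It is therefore spanned by $1,\alpha,\dots,\alpha^{D-1}$, and also by $1,\alpha',\dots,\alpha'^{D-1}$. We distinguish two cases.
\begin{enumerate}
\item[(1)] If $y\in\mathfrak m$, then $\alpha$ is nilpotent in $\bar R$, so $\alpha^D=0$ there. Hence $w_0,\dots,w_{D-1}$ span $\bar R$, by triangularity.
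\item[(2)] If $y\notin\mathfrak m$, then $\alpha$ and $\alpha'$ are units in $\bar R$. As $N-1\ge2D-1$, there are $D$ consecutive $w_i$ given by the same formula. They are obtained by multiplying one of the two spanning families above by a unit, so they span $\bar R$.
\end{enumerate}
This proves the claim.

Let $S$ be the $\Z[y]$-submodule of $\Z[x]$ generated by the $x^j$ with $0\le j<N$ and $j\ne k$. The maps $\lambda_k$ and $\lambda_{k+1}$ agree on $S$. There is a sign $\varepsilon$ such that $\alpha^k-\varepsilon\alpha'^k\in\alpha^{k+1}R$. By the claim, this element equals $\lambda_{k+1}(Q)$ for some $Q\in S\cap x^{k+1}\Z[x]$. Let $M_k$ be the $\Z[y]$-linear map which is the identity on $S$ and sends $x^k$ to $\varepsilon x^k+Q$. Its inverse is the identity on $S$ and sends $x^k$ to $\varepsilon(x^k-Q)$. Both maps preserve every $x^j\Z[x]$, and $\lambda_{k+1}\circ M_k=\lambda_k$. The composition $M=M_{N-1}\circ\dots\circ M_0$ then satisfies $\lambda_N\circ M=\lambda_0$, as required.
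\end{sproof}

\section{Large-scale geometry of the limits}\label{SecGeom}

The aim of this section is the following result.

\begin{theorem}\label{ThmQI}
The groups $\BS$ with $|m|\ge2$ are all bi-Lipschitz equivalent and uniformly measure equivalent.
\end{theorem}

Theorem \ref{ThmComm} allows us to change $m$ when $\xi=0$. The next proposition allows us to change $\xi$.

\begin{proposition}\label{PropCoupling}
Let $m\ge2$ and $\xi\in\Z_m$. There is an $m$-bi-Lipschitz bijection from $\bBS m0$ to $\BS$ for the word metrics defined by $(a,b)$. Moreover, the two groups are uniformly measure equivalent.
\end{proposition}

\begin{sproof}{Proof of Theorem \ref{ThmQI}}
The groups $\bBS m0$ with $m\ge2$ are commensurable, by Theorem \ref{ThmComm}. By Proposition \ref{PropCoupling}, all the groups in question are then quasi-isometric and uniformly measure equivalent. They are not amenable, by Lemma \ref{LemElliptic}. Finally, quasi-isometric non-amenable groups are bi-Lipschitz equivalent, by a theorem of Whyte \cite{Why99}.
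\end{sproof}

It remains to prove Proposition \ref{PropCoupling}. Write $G_\circ=\bBS m0$. Its vertex group and edge groups are
\[
E_\circ=\Z\oplus mx\Z[x],\qquad E_\circ^-=m\Z[x],\qquad E_\circ^+=mx\Z[x].
\]
We shall compare $E$ with $E_\circ$ by rounding coefficients to multiples of $m$. A coefficientwise comparison of this kind was used for wreath products in \cite{Dyu00}. Here the rounding must be compatible with the tree, and we make it random in order to obtain an invariant measure.

\subsection{Rounding}

Let $K$ be the subgroup of $G$ generated by the $a^{-j}Ea^j$ with $j\ge0$. It is the amalgam of these groups along the identifications
\[
a^{-j}b^Pa^j=a^{-j-1}b^{xP}a^{j+1}\qquad(P\in E^-).
\]
The formulas
\[
\chi(b^P)=P_0-\rho(P),\qquad\chi(a^{-j}b^Pa^j)=P_j\quad(j\ge1)
\]
respect these identifications, so they define a homomorphism $\chi:K\to\Z/m\Z$. Note that $\chi(b)=0$. Set
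\[
X=\{\tau:G\to\Z/m\Z\ :\ \tau(gk)=\tau(g)+\chi(k)\text{ for all }g\in G,\ k\in K\}.
\]
This is a coset of the compact group $(\Z/m\Z)^{G/K}$ in $(\Z/m\Z)^G$. The action $(\gamma\tau)(g)=\tau(\gamma^{-1}g)$ of $G$ on $X$ is affine, so it preserves the Haar probability measure.

Fix $\tau\in X$. For $j\ge0$, let $\tau_j(g)\in\{0,\dots,m-1\}$ represent $\tau(ga^j)$. Then $\tau_j(gb)=\tau_j(g)$ for all $j\ge0$, and
\[
\tau_j(gb^P)\equiv\tau_j(g)+P_j\pmod m\qquad(j\ge1,\ P\in E).
\]
We may therefore define an element of $E_\circ$ by
\begin{equation}\label{EqRound}
r(g,P)=P_0+\sum_{j\ge1}\big(P_j+\tau_j(g)-\tau_j(gb^P)\big)x^j .
\end{equation}
It satisfies
\begin{equation}\label{EqCocycle}
r(g,P+Q)=r(g,P)+r(gb^P,Q).
\end{equation}

\begin{lemma}\label{LemRound}
For each $g\in G$, the map $P\mapsto r(g,P)$ is a bijection from $E$ to $E_\circ$. It maps $E^+$ onto $E_\circ^+$, and $1$ to $1$.
\end{lemma}

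\begin{proof}
For $P\in\Z[x]$, write $P^{(j)}=\sum_{i\ge j}P_ix^{i-j}$. Since $E=\Z\oplus xE^-$ and $E^-\subseteq E$, we have $P\in E$ if and only if $P^{(j)}\in E^-$ for all $j\ge1$. If $P^{(j+1)}\in E^-$, then $P^{(j)}=P_j+xP^{(j+1)}$ lies in $E^-$ exactly when $P_j\equiv-\rho(xP^{(j+1)})$ modulo $m$. Thus the elements of $E$ are obtained by choosing coefficients from the highest one down. For $j\ge1$, the coefficient $P_j$ ranges freely over a class modulo $m$. This class is determined by the higher coefficients, and it is $m\Z$ if they vanish. The coefficient $P_0$ is arbitrary.

For $j\ge1$, the coefficient of $x^j$ in $r(g,P)$ is $m\lfloor(P_j+\tau_j(g))/m\rfloor$. As a function of $P_j$, this maps every class modulo $m$ bijectively onto $m\Z$, and it is the identity on $m\Z$. So $r(g,\cdot)$ preserves degrees, and for $C\in E_\circ$ the equation $r(g,P)=C$ has a unique solution, found from the top down. The last assertions hold because the constant term is unchanged.
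\end{proof}

\subsection{An action of $\bBS m0$ on $\BS$}

For $g\in G$ and $C\in E_\circ$, we set
\[
g*b^C=gb^P\ \text{ where }r(g,P)=C,\qquad\qquad g*a=gab^{-\tau_1(g)} .
\]
By Lemma \ref{LemRound} and (\ref{EqCocycle}), the first formula defines a free right action of $E_\circ$ on the set $G$. Its orbits are the cosets $gE$, the orbits of $E_\circ^+$ are the cosets $gE^+$, and $g*b=gb$. The second formula defines a permutation of $G$, with inverse $g\mapsto gb^{\tau_0(g)}a^{-1}$.

\begin{lemma}\label{LemAction}
These formulas define a simply transitive right action of $G_\circ$ on $G$.
\end{lemma}

\begin{proof}
\textbf{Relations.} We must check that $(g*b^C)*a=(g*a)*b^{C/x}$ for $C\in E_\circ^+$. Write $C=r(g,P)$ with $P\in E^+$. Then
\[
(g*b^C)*a=gb^Pab^{-\tau_1(gb^P)}=(g*a)\,b^Q,\qquad Q=P/x+\tau_1(g)-\tau_1(gb^P).
\]
For every $u\in G$ we have $\tau_j(u*a)=\tau_{j+1}(u)$. Using this with $u=g$ and with $u=gb^P$, we find that the coefficient of $x^j$ in $r(g*a,Q)$ is
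\[
P_{j+1}+\tau_{j+1}(g)-\tau_{j+1}(gb^P)=C_{j+1}
\]
for $j\ge1$. Its constant term is $Q_0=C_1$. So $r(g*a,Q)=C/x$, as desired.

\textbf{Transitivity.} The orbit of $g$ contains $gb^{\pm1}$, and also $ga$ and $ga^{-1}$, since
\[
ga=(g*a)*b^{\tau_1(g)},\qquad ga^{-1}=(g*b^{-\tau_0(g)})*a^{-1}.
\]

\textbf{Freeness.} We already know that $E_\circ$ acts freely. Consider a reduced form in $G_\circ$ which involves $a$. Apply its letters one at a time to a point of $G$, and follow the vertex $gE$ of the current point $g$. A letter $b^C$ does not move this vertex. A step from $g$ to $g*a$, or back, crosses the edge $gE^+$. We show that the resulting path in $T$ never backtracks.

A subword $a^{-1}b^Ca$ crosses two edges $uE^+$ and $(u*b^C)E^+$. They coincide only if $C\in E_\circ^+$. A subword $ab^Ca^{-1}$ leading from $g$ to $u$ crosses $gE^+$ and $uE^+$. If these coincide, then $u=g*b^{C'}$ with $C'\in E_\circ^+$. In that case
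\[
(g*a)*b^C=u*a=(g*a)*b^{C'/x},
\]
and so $C=C'/x\in E_\circ^-$. Both possibilities are excluded in a reduced form. The path is thus a non-trivial geodesic, and the word has no fixed point.
\end{proof}

\begin{sproof}{Proof of Proposition \ref{PropCoupling}}
By Lemma \ref{LemAction}, the map $\Phi(w)=1*w$ is a bijection $G_\circ\to G$. For each $w$, with $j=\tau_1(\Phi(w))\in\{0,\dots,m-1\}$, we have
\[
\Phi(wb)=\Phi(w)b,\qquad\Phi(wa)=\Phi(w)ab^{-j},\qquad\Phi(wab^j)=\Phi(w)a .
\]
Hence $\Phi$ and its inverse are $m$-Lipschitz.

Now let $\tau$ vary, and write $*_\tau$ for the corresponding action. The construction is equivariant: $\gamma(g*_\tau w)=(\gamma g)*_{\gamma\tau}w$ for $\gamma\in G$. Endow $X\times G$ with the product of the Haar measure and the counting measure. The formulas
\[
\gamma\cdot(\tau,g)=(\gamma\tau,\gamma g),\qquad(\tau,g)\cdot w=(\tau,g*_\tau w)
\]
define commuting Borel actions of $G$ and $G_\circ$. Both preserve the measure; for the second one, note that it permutes each fibre $\{\tau\}\times G$. The set $X\times\{1\}$ is a fundamental domain for both actions. Since the Lipschitz constants of $\Phi^{\pm1}$ do not depend on $\tau$, this coupling is uniform.
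\end{sproof}

\section{Comparison with Baumslag-Solitar groups}\label{SecClosure}

We show in this section that the measure equivalence class of the limits contains no Baumslag-Solitar group. We then describe the whole closure.

\subsection{A new measure equivalence class in the closure}

\begin{theorem}\label{ThmME}
If $|m|\ge2$, then $\BS$ is measure equivalent neither to $\F$ nor to any $BS(k,l)$.
\end{theorem}

The vertex stabilizers of a Baumslag-Solitar group are commensurable with each other, whereas those of a limit grow by an infinite index at each step down the tree. The following lemma lets us detect this in a coupling. It is a variant of results of Kida \cite[Section 5]{Kid14} and of Houdayer and Raum \cite[Theorem 4.1]{HR15}. As $T$ is not locally finite, we give a proof, by a spectral gap argument in the spirit of \cite{Pop08}.

\begin{lemma}\label{LemME}
Let $\Sigma$ be a coupling of $\Gamma$ and $\Delta$. Assume that $\Delta$ acts on a countable oriented tree $S$ with amenable edge stabilizers. If a subgroup $A$ of $\Gamma$ has non-amenable centralizer, there is a measurable map from $\Sigma$ to the vertex set of $S$ which is $A$-invariant and $\Delta$-equivariant.
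\end{lemma}

\begin{sproof}{Proof of Theorem \ref{ThmME}}
Amenability is invariant under measure equivalence. So suppose that $\Sigma$ is a coupling of $G$ and $B$, where $B$ is $\F$ or $BS(k,l)$ with $|k|,|l|\ge2$. In the first case, let $S$ be the Cayley tree of $B$ and let $C$ be the trivial subgroup. In the second, let $S$ be the Bass-Serre tree and let $C=\langle b^{kl}\rangle$. In both cases the centralizer of $C$ is not amenable. Indeed, in the second case it contains the amalgam generated by $aba^{-1}$, $b$ and $a^{-1}ba$, which contains $\F$. Since $S$ is locally finite, $C\cap B_u$ has finite index in the stabilizer $B_u$ for every vertex $u$.

By Lemmas \ref{LemElliptic} and \ref{LemME}, there is an $E^-$-invariant, $B$-equivariant map $\varphi$ from $\Sigma$ to the vertices of $S$. There is also a $C$-invariant, $G$-equivariant map $\psi$ from $\Sigma$ to the vertices of $T$.

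Let $u$ be a vertex of $S$ and put $\Sigma_u=\varphi^{-1}(u)$. This set is invariant under $E^-\times B_u$. The quotient $\Sigma_u/B_u$ embeds in $\Sigma/B$, so it has finite measure, and so does $\Sigma_u/(C\cap B_u)$. The map $\psi$ pushes the latter measure forward to a finite $E^-$-invariant measure on the vertices of $T$. Each atom $v$ of this measure has a finite $E^-$-orbit, so it is fixed by a non-trivial power of $b$. Then $x^{h(v)}E$ contains a non-zero integer, which forces $h(v)\le0$.

Since the sets $\Sigma_u$ cover $\Sigma$, we get $h\circ\psi\le0$ almost everywhere. This is impossible, because $a$ preserves the measure and increases $h\circ\psi$ by $1$.
\end{sproof}

\begin{sproof}{Proof of Lemma \ref{LemME}}
Let $Y=\Sigma/\Delta$, with its finite $\Gamma$-invariant measure $\nu$. Let $c:\Gamma\times Y\to\Delta$ be the cocycle defined by a fundamental domain. We need a vertex-valued measurable map $\varphi$ on $Y$ such that $\varphi(\gamma y)=c(\gamma,y)\varphi(y)$ for all $\gamma\in A$. By exhaustion, there is a largest $A$-invariant subset of $Y$, up to null sets, on which such a map exists. It is invariant under the centralizer $\Gamma_0$ of $A$. Suppose that its complement $Y_1$ has positive measure. Fix a vertex $o$ and put $\delta(\gamma,y)=\dist(o,c(\gamma,y)o)$.

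We first claim that
\begin{equation}\label{EqInf}
\inf_{\gamma\in A}\int_{Y_1}e^{-\delta(\gamma,y)}\,d\nu(y)=0 .
\end{equation}
The kernel $e^{-\dist}$ on the vertices of a tree is positive definite. So there is a unitary representation of $\Delta$ on a Hilbert space $\mathcal H$ with a total, equivariant family of unit vectors $\eta_u$ such that $\langle\eta_u,\eta_w\rangle=e^{-\dist(u,w)}$. Let $A$ act on $L^2(Y_1,\mathcal H)$ by $(\gamma F)(\gamma y)=c(\gamma,y)F(y)$. The integral in (\ref{EqInf}) is the matrix coefficient of the constant function $\eta_o$.

If the infimum were positive, the vector of least norm in the closed convex hull of the orbit of this function would be a non-zero invariant vector $F$. Now $\eta_u\to0$ weakly as $\dist(o,u)\to\infty$. Hence, when $F(y)\ne0$, the vertices $u$ at which $|\langle F(y),\eta_u\rangle|$ exceeds half of its supremum form a non-empty bounded set. Let $\varphi(y)$ be the centre of this set if it is a vertex, and the origin of the central edge otherwise. Then $\varphi$ is equivariant on the non-null invariant set $\{F\ne0\}\subseteq Y_1$. This contradicts maximality and proves (\ref{EqInf}).

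We may thus choose $\gamma_i\in A$ such that $\delta(\gamma_i,\cdot)\to\infty$ in measure on $Y_1$. Let $I_i(y)$ be the set of edges of the geodesic from $o$ to $c(\gamma_i,y)^{-1}o$. An element $z\in\Gamma_0$ commutes with $\gamma_i$, so that
\[
c(z,y)\,c(\gamma_i,y)^{-1}=c(\gamma_i,zy)^{-1}c(z,\gamma_iy).
\]
Comparing endpoints, we see that the symmetric difference of $c(z,y)I_i(y)$ and $I_i(zy)$ has at most $\delta(z,y)+\delta(z,\gamma_iy)$ elements. The distribution of each of these two terms is independent of $i$, whereas $|I_i|\to\infty$ in measure. Let $\mathcal E$ be the edge set of $S$. The $\ell^2$-normalized indicator functions of the $I_i(y)$, taken to be zero when $I_i(y)$ is empty, are therefore almost $\Gamma_0$-invariant vectors in $L^2(Y_1,\ell^2(\mathcal E))$. Their norms tend to $\nu(Y_1)^{1/2}$.

Edge stabilizers are amenable, so $\ell^2(\mathcal E)$ is weakly contained in $\ell^2(\Delta)$. Induction along a cocycle preserves weak containment (see \cite[Section 7.3]{Zim84}). Hence $L^2(Y,\ell^2(\mathcal E))$ is weakly contained in $L^2(Y,\ell^2(\Delta))\cong L^2(\Sigma)$, which is a multiple of the regular representation of $\Gamma$. It follows that $\Gamma_0$ is amenable, a contradiction.
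\end{sproof}

\subsection{The closure of the set of Baumslag-Solitar groups}

\begin{corollary}\label{CorClosure}
Let $\mathcal B$ be the closure in $\G$ of the set of Baumslag-Solitar groups.
\begin{enumerate}
\item[(a)] The members of $\mathcal B$ which are not isomorphic to Baumslag-Solitar groups fall into exactly three quasi-isometry classes, those of $\F$, $\Z\wr\Z$ and $\bBS20$. None of these classes contains a Baumslag-Solitar group.
\item[(b)] The members of $\mathcal B$ fall into exactly five measure equivalence classes, those of $\Z$, $\F$, $\F\times\Z$, $BS(2,3)$ and $\bBS20$.
\end{enumerate}
\end{corollary}

\begin{proof}
Consider a convergent sequence of distinct groups $BS(k_i,l_i)$, and pass to a subsequence. If $|k_i|$ and $|l_i|$ both tend to infinity, the limit is $\F$ \cite{Sta06}. Otherwise one of the parameters is constant. After replacing $a$ by $a^{-1}$ if necessary, we may assume that $k_i=m$, and by compactness that $l_i$ converges in $\Z_m$. So, as abstract groups, the members of $\mathcal B$ are the $BS(k,l)$, the group $\F$ and the $\BS$.

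\textbf{(a)} By Theorem \ref{ThmQI} there are at most three classes. Of the three groups listed, only $\Z\wr\Z$ is amenable, and only $\F$ is finitely presented \cite{GS08,GS12}. Both properties are quasi-isometry invariants. Baumslag-Solitar groups are finitely presented and, unlike $\F$, one-ended.

\textbf{(b)} By \cite[Theorem 1.3]{GPTTW26}, the Baumslag-Solitar groups fall into exactly three measure equivalence classes, those of $\Z$, $\F\times\Z$ and $BS(2,3)$. The first one consists of the infinite amenable groups, so it contains $\Z\wr\Z$. The first $\ell^2$-Betti number vanishes on all three classes but not on $\F$, and its vanishing is a measure equivalence invariant \cite{Gab02}. The remaining members of $\mathcal B$ form a fifth class, by Theorems \ref{ThmQI} and \ref{ThmME}.
\end{proof}

\end{document}
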